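\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[a4paper]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\textbf{Optimal Measurement-Device-Independent Randomness from Dynamically Generated Spatial Quantum States}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fiber sources of spatial quantum states make it possible to generate random numbers without trusting the detector. A central problem is to determine how much of the output stays private when that detector suffers from loss and crosstalk. Here we prove that redrawing the phases between $d$ spatial modes for every photon certifies $[p_c-p_e/(d-1)]\log_2 d$ bits per round, where $p_c$ and $p_e$ are the probabilities of a correct and of a wrong detection in test mode. The formula is exact for $d=2$ and all $d\geq5$, and no protocol can obtain more from a detector with uniform loss and crosstalk. For $d=3$ and $d=4$ we reach it to within $0.51p_e$ and $0.22p_e$ bits. The proof allows an adversary who is entangled with the detector and later learns all the phases, and it needs no fair sampling. For the test probabilities of an all-fiber generator certified as 60.52\% private, the single-photon rate is 0.9886 bits per detection. A second bound covers weak coherent states, and predicts 1.63 bits per round for the parameters of a three-path generator that has been certified at 1.22.
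\end{abstract}

\section{Introduction}

Quantum random number generators (QRNGs) produce numbers whose unpredictability comes from the measurement process itself, which makes them attractive for cryptography \textbf{[1]}. Their detectors are however hard to characterize, and may have been built by an adversary. Measurement-device-independent (MDI) protocols address this by using a trusted source to test the detector during operation \textbf{[2--4]}. Since the source has to alternate between test and generation states, these protocols have benefited from fast fiber-based control of the spatial degree of freedom \textbf{[5--7]}. Alarc\'on \textit{et al.} combined a Sagnac interferometer with a photonic lantern to switch between spatial qubit states in about 5 ns, and certified 60.52\% of their detected bits as private \textbf{[6]}. Argillander \textit{et al.} then moved to three paths and removed the fair-sampling assumption, obtaining 1.22 bits per round \textbf{[7]}.

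These experiments generate randomness from one fixed superposition, and certify it by numerically bounding the adversary's guessing probability. Curran \textit{et al.} found the best guessing probability that a fixed state can achieve with a projective measurement under white noise \textbf{[8]}. Their formula shows that a small error rate $\varepsilon$ costs an amount of order $\sqrt{\varepsilon}$, and that this method never yields more than $\log_2(1/\varepsilon)$ bits, however many modes are used. In a long run the extractable randomness is instead governed by the conditional von Neumann entropy, through the entropy accumulation theorem \textbf{[9]}, and numerical analyses along these lines exist for several prepare-and-measure generators \textbf{[10--12]}. For the noisy projective measurement, \textbf{[8]} gives an upper bound on this entropy for a fixed state and leaves its value open.

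In this paper we show that the rate can be determined exactly, and exceeds what any fixed state allows, if the source is also driven dynamically in the generation rounds. Using several settings for generation is an idea from device-independent randomness \textbf{[13]}, and the recycling of the randomness spent on those settings has been studied in \textbf{[14]}. What we add is a proof that four phase values per mode make coherent attacks useless. The best the adversary can then do is to fix the outcome in advance in as many rounds as the observed loss and crosstalk permit, so the rate is linear in the test probabilities. We prove this for all dimensions except three and four, where a small gap remains between our bounds. We then extend the method to attenuated laser pulses and evaluate it with the parameters of \textbf{[6]} and \textbf{[7]}. Our work is analytical, and we report no new measurements or simulations.

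\section{Setup}

The transmitter (Alice) uses the hardware of \textbf{[6, 7]}. A cascade of $d-1$ Sagnac loops distributes the light over $d$ paths, phase modulators set their relative phases, and a photonic lantern maps them onto the modes $|0\rangle,\dots,|d-1\rangle$ of a few-mode fiber. We assume single photons until Section 4. For each pulse Alice selects test mode with probability $\gamma$, in which case she sends a uniformly chosen $|x\rangle$. Otherwise she sends
\begin{equation}\label{state}
|\psi_\phi\rangle=\frac{1}{\sqrt d}\sum_{x=0}^{d-1}e^{i\phi_x}|x\rangle ,
\end{equation}
with each $\phi_x$ drawn independently and uniformly from $\{0,\pi/2,\pi,3\pi/2\}$. For $d=2$ these are the states $|\text{LP}_\pm\rangle$ and $|\text{OAM}_\pm\rangle$ already produced in \textbf{[6]}. A drift of the path phases is a unitary independent of Alice's current choice, so it can be counted as part of the detector and no stabilization is needed.

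The measurement device (Bob) returns $K\in\{0,\dots,d-1,\varnothing\}$, where $\varnothing$ stands for anything other than a single click. No round is discarded. Bob may perform any measurement on the light and on a quantum memory, which may be entangled with a system $E$ held by the adversary (Eve) \textbf{[15]}. Both systems have arbitrary finite dimension. We assume that Bob cannot send information to Eve, that he answers each pulse before receiving the next one, and that he learns about Alice's current choice only through the light. The last condition is the one that any MDI test already relies on. Eve is given all of Alice's choices afterwards. The private randomness of a generation round is thus the conditional von Neumann entropy $H=H(K|\Phi E)$, where $\Phi$ records the phases. We measure it in bits and write $\log$ for $\log_2$.

Let $p_c$ be the probability that $K=x$ in test mode, and $p_e$ the probability that $K\notin\{x,\varnothing\}$. Neither is conditioned on a detection. We define
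\begin{equation}
a=p_c-\frac{p_e}{d-1}.
\end{equation}
Our main result is that every measurement device satisfies
\begin{equation}\label{main}
H\;\geq\;a\log d-\delta_d\,p_e ,\qquad
\delta_d=\begin{cases}2\log e-\dfrac{d\log d}{d-1}, & d=3,4,\\[4pt] 0, & d=2\text{ or }d\geq5,\end{cases}
\end{equation}
where $\delta_3<0.51$ and $\delta_4<0.22$.

To see that $a\log d$ cannot be improved, consider a mode sorter with uniform loss and crosstalk and with $a\geq0$. Its measurement operators are
\begin{equation}\label{povm}
M_k=a|k\rangle\langle k|+\frac{p_e}{d-1}I,\qquad M_\varnothing=(1-p_c-p_e)I .
\end{equation}
Eve can build this device by letting it measure ideally with probability $a$, and otherwise output a value that she has drawn in advance. Only the ideal rounds hold any uncertainty for her, at most $\log d$ bits each. No test can expose this construction, because it reproduces Eq.~\eqref{povm} exactly. Therefore no choice of $d$-dimensional states, tests or post-processing yields more than $a\log d$ new private bits per round.

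\section{Certifying random spatial superpositions}

In order to prove Eq.~\eqref{main}, we first describe what Eve holds. Let $\sigma$ be her reduced state, which we take to be invertible by restricting to its support. For each outcome $k$, the map $\mathcal N_k$ from Alice's state to Eve's unnormalized conditional state is completely positive, and $\sum_k\mathcal N_k(X)=\sigma\tr X$ because Bob does not signal to her. The Choi operators $N^{(k)}=\sum_{x,y}|x\rangle\langle y|\otimes\mathcal N_k(|x\rangle\langle y|)$ therefore obey
\begin{equation}\label{choi}
0\leq N^{(k)}\leq I\otimes\sigma .
\end{equation}
After the relabeling $\phi\to-\phi$, which preserves the distribution of the phases, Eve's conditional states are $\rho^{(k)}_\phi=\langle\psi_\phi|N^{(k)}|\psi_\phi\rangle$. They sum to $\sigma$, so
\begin{equation}\label{H}
H\ln2=-\sum_k\E\,D\big(\rho^{(k)}_\phi\big\|\sigma\big),
\end{equation}
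where $\E$ is the average over $\phi$ and $D(\rho\|\sigma)=\tr\rho(\ln\rho-\ln\sigma)$. Since $\rho^{(k)}_\phi\leq\sigma$ and the logarithm is operator monotone, every outcome makes a nonnegative contribution to $H$.

Our tool is the Bogoliubov--Kubo--Mori inner product \textbf{[16]}, defined for $\omega>0$ by
\begin{equation}
\ip{X}{Y}_\omega=\int_0^\infty\tr\big[X^\dagger(\omega+s)^{-1}Y(\omega+s)^{-1}\big]\,ds .
\end{equation}
For operators that also act on the light, $\omega$ is read as $I\otimes\omega$. This product is real and symmetric on Hermitian operators, and has three properties that we will use.
\begin{enumerate}
\item[(i)] $\ip{\omega}{X}_\omega=\tr X$, as is seen in the eigenbasis of $\omega$.
\item[(ii)] $\ip{X}{Y}_\omega\geq0$ if $X,Y\geq0$, since the integrand is then the trace of a product of two positive operators.
\item[(iii)] $\ip{X}{X}_{\omega'}\leq\ip{X}{X}_\omega/c$ if $X$ is Hermitian and $\omega'\geq c\,\omega>0$. This follows by applying $(\omega'+s)^{-1}\leq(c\,\omega+s)^{-1}$ to one factor at a time and rescaling $s$.
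\end{enumerate}
The inner product is also the Hessian of $\tr\omega\ln\omega$, so Taylor's formula reads
\begin{equation}\label{taylor}
D(\omega+X\|\omega)=\tr X+\int_0^1(1-u)\ip{X}{X}_{\omega+uX}\,du .
\end{equation}
For $X=\rho-\omega$ with $\rho\geq0$ we have $\omega+uX\geq(1-u)\omega$. Properties (iii) and (i) then give the known estimate \textbf{[17]}
\begin{equation}\label{klein}
D(\rho\|\omega)\leq\ip{\rho}{\rho}_\omega-\tr\rho .
\end{equation}

We now show what the random phases achieve. We fix an outcome $k\neq\varnothing$, drop the superscript, and write $N_{xy}$ for the blocks of $N$. We also set
\begin{equation}
q=\frac1d,\qquad A=N_{kk},\qquad B=\frac{1}{d-1}\sum_{x\neq k}N_{xx},\qquad\alpha=\tr A,\qquad\beta=\tr B .
\end{equation}
Both $A$ and $B$ lie between $0$ and $\sigma$, and $\bar\rho=\E\rho_\phi=qA+(1-q)B$. Averaged over the $d$ values of $k$, $\alpha$ equals $p_c$ and $\beta$ equals $p_e/(d-1)$. The mean of $e^{i(\phi_x-\phi_y-\phi_{x'}+\phi_{y'})}$ vanishes unless $(x,x')=(y,y')$ or $(x,y)=(x',y')$. Hence, for any $\omega$ independent of $\phi$,
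\begin{equation}\label{moment}
\E\ip{\rho_\phi}{\rho_\phi}_\omega=q^2\ip{N}{N}_\omega+q^2\sum_{x\neq y}\ip{N_{xx}}{N_{yy}}_\omega .
\end{equation}
The off-diagonal blocks, which describe coherent attacks and are invisible in test mode, appear only in the first term. We can remove them with Eq.~\eqref{choi} and (ii), which give
\[
\ip{N}{N}_\omega\leq\ip{N}{I\otimes\sigma}_\omega=\ip{A+(d-1)B}{\sigma}_\omega .
\]
By convexity $\sum_{x\neq k}\ip{N_{xx}}{N_{xx}}_\omega\geq(d-1)\ip{B}{B}_\omega$, so the sum in Eq.~\eqref{moment} is at most $2(d-1)\ip{A}{B}_\omega+(d-1)(d-2)\ip{B}{B}_\omega$. Collecting terms, and then using $A\leq\sigma$ with (ii), we obtain
\begin{align}
\E\ip{\rho_\phi}{\rho_\phi}_\omega
&\leq\ip{\bar\rho}{q\sigma+(1-q)B}_\omega+q(1-q)\ip{B}{A-B}_\omega\nonumber\\
&\leq\ip{\bar\rho}{q\sigma+(1-q)B}_\omega+q(1-q)\ip{B}{\sigma-B}_\omega .\label{key}
\end{align}

We treat $d\geq3$ first. Let $G=\sigma-B\geq0$ and $\omega_t=B+tG$ for $q\leq t\leq1$, so that $\omega_1=\sigma$ and $\omega_q=q\sigma+(1-q)B$. We define
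\begin{equation}
g(t)=t\ip{B}{G}_{\omega_t}=\beta-\ip{B}{B}_{\omega_t},
\end{equation}
where the second form follows from (i). The first form is nonnegative by (ii), while the second is at most $\beta$ and is nondecreasing in $t$ by (iii). If we choose $\omega=\omega_q$, the first term of Eq.~\eqref{key} becomes $\tr\bar\rho$, and Eq.~\eqref{klein} gives
\begin{equation}\label{s1}
\E\,D(\rho_\phi\|\omega_q)\leq(1-q)\,g(q).
\end{equation}
Next we change the reference operator from $\omega_q$ to $\sigma$. We have $\bar\rho=\omega_q-q(\sigma-A)$, and $\omega_q\geq q\sigma$ implies $\ln\omega_q-\ln\sigma\geq-\ln d$. Thus
\begin{equation}\label{s2}
\E\,D(\rho_\phi\|\sigma)-\E\,D(\rho_\phi\|\omega_q)=\tr\bar\rho(\ln\omega_q-\ln\sigma)\leq D(\omega_q\|\sigma)+q(1-\alpha)\ln d .
\end{equation}
Finally, (i) gives $\ip{G}{G}_{\omega_t}=(1-\beta)/t-g(t)/t^2$. Inserting this in Eq.~\eqref{taylor} with $\omega=\sigma$ and $X=-(1-q)G$, and using $g(t)\geq g(q)$, we find
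\begin{align}
D(\omega_q\|\sigma)&=-(1-q)(1-\beta)+\int_q^1(t-q)\Big[\frac{1-\beta}{t}-\frac{g(t)}{t^2}\Big]dt\nonumber\\
&\leq-q(1-\beta)\ln d-g(q)\,(\ln d-1+q).\label{s3}
\end{align}
Equations \eqref{s1}--\eqref{s3} combine to
\begin{equation}
-\E\,D(\rho_\phi\|\sigma)\geq q(\alpha-\beta)\ln d+g(q)\big[\ln d-2(1-q)\big].
\end{equation}
The bracket increases with $d$ and is positive for $d\geq5$, as $\ln5>1.6$, so there we drop the last term. For $d=3,4$ it is negative and we use $g(q)\leq\beta$. Summed over $k$, $q(\alpha-\beta)$ gives $a$ and $\beta$ gives $p_e/(1-q)$. With Eq.~\eqref{H} this proves Eq.~\eqref{main} for all $d\geq3$.

For $d=2$ we need a sharper estimate than Eq.~\eqref{klein}. Frenkel proved \textbf{[18]} that for $\rho\geq0$, $\sigma>0$ and Hermitian $X$,
\begin{equation}
D(\rho\|\sigma)=\tr(\rho-\sigma)+\int_{-\infty}^{\infty}\frac{\tr^-[(1-t)\rho+t\sigma]}{|t|(t-1)^2}\,dt,\qquad
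\ip{X}{X}_\sigma=2\int_{-\infty}^{\infty}\frac{\tr^-(\sigma+tX)}{|t|^3}\,dt ,
\end{equation}
where $\tr^-$ is the sum of the moduli of the negative eigenvalues (see \textbf{[19]} for a numerical use in cryptography). Let $\Delta=2\rho_\phi-\sigma$ and $m(r)=\tr^-(\sigma+r\Delta)+\tr^-(\sigma-r\Delta)$. This function is even and convex, and it vanishes on $[-1,1]$ because $-\sigma\leq\Delta\leq\sigma$. The two formulas give
\begin{equation}
S:=D(\sigma+\Delta\|\sigma)+D(\sigma-\Delta\|\sigma)=\int_1^\infty\frac{2m(r)\,dr}{r(r^2-1)},\qquad
\ip{\Delta}{\Delta}_\sigma=\int_1^\infty\frac{2m(r)\,dr}{r^3}.
\end{equation}
We claim that $S\leq2\ln2\,\ip{\Delta}{\Delta}_\sigma$. Both sides are linear in $m$, which on $[1,\infty)$ is a positive mixture of the functions $\max(wr-1,0)$ with $0<w\leq1$. Each of these is the function $m$ of the scalar case $\sigma=1$, $\Delta=w$. It is therefore enough to check the classical inequality \textbf{[20]}
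\[
(1+w)\ln(1+w)+(1-w)\ln(1-w)=\sum_{j\geq1}\frac{w^{2j}}{j(2j-1)}\leq w^2\sum_{j\geq1}\frac{1}{j(2j-1)}=2w^2\ln2 .
\]
Now consider the bit that tells whether $K=k$. Eve's states for its two values are $(\sigma\pm\Delta)/2$, so for given $\phi$ its conditional entropy is
\[
1-\frac{S}{2\ln2}\geq1-\ip{\Delta}{\Delta}_\sigma=4\tr\rho_\phi-4\ip{\rho_\phi}{\rho_\phi}_\sigma .
\]
With $\omega=\sigma$, Eq.~\eqref{key} gives $4\E\ip{\rho_\phi}{\rho_\phi}_\sigma\leq\alpha+2\beta+\ip{A}{B}_\sigma\leq\alpha+3\beta$, while $4\tr\bar\rho=2\alpha+2\beta$. Since the bit is a function of $K$, we conclude that $H\geq\alpha-\beta$. Averaging over $k=0,1$ gives $H\geq a$ and completes the proof of Eq.~\eqref{main}.

We can also show that a fixed generation state cannot reach this rate, even with complete tomography of the detector. Take Eq.~\eqref{povm} without loss, so that $p_e=1-p_c=\varepsilon$. It is proved in \textbf{[8]} that for every pure state there is a realization of this measurement in which Eve guesses the outcome with probability at least
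\begin{equation}\label{curran}
P=\frac1d\Big(\sqrt{1-\varepsilon}+\sqrt{(d-1)\varepsilon}\Big)^2 .
\end{equation}
By Fano's inequality the entropy is then at most $h(P)+(1-P)\log(d-1)$, where $h$ is the binary entropy. For $d=2$ the series above bounds this by $1-2\varepsilon(1-\varepsilon)\log e$, which is below our $1-2\varepsilon$ for $0<\varepsilon\leq0.3$. For $d\geq3$ we borrow the convex-hull construction of \textbf{[21]}. At $\varepsilon_0=(1-2/d)^2$ we have $P=1-1/d$. For $0<\varepsilon\leq\varepsilon_0$ Eve can use that realization with probability $\varepsilon/\varepsilon_0$ and the ideal measurement otherwise, which gives
\begin{equation}\label{fixed}
H_{\text{fixed}}\leq\log d-\varepsilon\,\frac{d\log(d-1)}{d-2}.
\end{equation}
In Eq.~\eqref{main} the coefficient of $\varepsilon$ is $2\log e<3$ for $d=3,4$, and $d\log d/(d-1)$ for $d\geq5$. Both are smaller than the one in Eq.~\eqref{fixed}, so in every dimension our lower bound lies strictly above the upper bound for fixed states.

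The difference becomes unbounded if a fixed balanced superposition $|\psi\rangle$ is tested only with the states $|x\rangle$. Eve can then pick $k$ at random and have Bob apply the reflection $I-2|v\rangle\langle v|$ that takes $|\psi\rangle$ to $|k\rangle$, up to a phase, before measuring ideally. The error rate is $1-\frac1d\sum_x(1-2|\langle x|v\rangle|^2)^2\leq4/d$, and she knows every generated symbol. Thus at any constant error rate the fixed state certifies nothing once $d\geq4/\varepsilon$, while Eq.~\eqref{main} grows as $(1-\varepsilon)\log d$.

\section{Application to a spatial state quantum random number generator}

A practical generator runs for a finite number $n$ of rounds, and Bob may use his memory between them. We cover this with the entropy accumulation theorem (Theorem 4.4 of \textbf{[9]}), whose Markov condition holds because Alice's settings are drawn afresh in each round. Suppose that an affine function $f$ of the probabilities of the test results bounds the conditional entropy of one round from below, for every state of Bob's memory. Suppose also that the run is accepted only if $f\geq f_0$ on the observed frequencies, which happens with probability $P_{\text{acc}}$. The theorem states that, given acceptance, the smooth min-entropy satisfies
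\begin{equation}\label{eat}
H_{\min}^{\epsilon_s}(K^n|\text{settings},E)\geq nf_0-2\sqrt n\,\big(\log(1+2|K|)+\lceil\|\nabla f\|_\infty\rceil\big)\sqrt{1-2\log(\epsilon_sP_{\text{acc}})},
\end{equation}
where $|K|=d+1$ is the number of outcomes. Since Eq.~\eqref{main} is linear and holds for all devices, we take $f$ to be $1-\gamma$ times its right-hand side. Correct and wrong tests occur with probabilities $\gamma p_c$ and $\gamma p_e$, so $\|\nabla f\|_\infty\leq2\log d/\gamma$. For $d=2$, $\gamma=0.05$, $n=10^{10}$ and $\epsilon_sP_{\text{acc}}=10^{-20}$ the correction is below 0.01 bits per round, and with $\gamma=n^{-1/4}$ the rate converges to Eq.~\eqref{main}. Universal hashing of the complete record, including the symbols $\varnothing$, extracts this entropy \textbf{[22]}. The output is independent of the settings, so it is a net addition to Alice's seed.

The success probabilities reported in \textbf{[6]} for $|\text{LP}_\text{11a}\rangle$ and $|\text{LP}_\text{11b}\rangle$ are 0.9973 and 0.9913, which corresponds to $\varepsilon=0.57\%$. For single photons, and equal detection probability for the two states, Eq.~\eqref{main} gives 0.9886 bits per detection at any loss, or 0.973 at the lower ends of the reported error bars. The guessing probability computed in \textbf{[6]} corresponds to 0.628 bits, which becomes 0.6052 after a deduction for two-photon events. Much of this increase comes from using the von Neumann entropy, as Table 1 shows. The random phases are what allow us to certify that entropy and to reach the optimum.

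We next consider weak coherent states, as used in both \textbf{[6]} and \textbf{[7]}. In generation mode Alice now sends
\begin{equation}
|\psi_\phi\rangle=\bigotimes_x\big|\sqrt\nu\,e^{i\phi_x}\big\rangle=\sum_{\mathbf n}\sqrt{P(\mathbf n)}\,e^{i\mathbf n\cdot\phi}|\mathbf n\rangle ,
\end{equation}
where $\nu=\mu/d$ is the mean photon number per path and $P(\mathbf n)=\prod_xP_{n_x}$ with $P_j=e^{-\nu}\nu^j/j!$. The phases are independent and uniform on $[0,2\pi)$. Eve again learns all of them, including the global one, and each click pattern counts as a separate outcome. Let $p_k$ be the probability of outcome $k$, and $Y_k(\mathbf n)$ its probability for the Fock state $|\mathbf n\rangle$. For any functions $c_k\geq0$ on $\mathbb Z^d$ with $c_k(\mathbf l)+c_k(-\mathbf l)=2$, we claim that
\begin{equation}\label{wcs}
H\geq\sum_kp_k\log\frac{p_k}{Q_k},\qquad Q_k=\sum_{\mathbf n}P(\mathbf n)w_k(\mathbf n)Y_k(\mathbf n),\qquad w_k(\mathbf n)=\sum_{\mathbf m}P(\mathbf m)\,c_k(\mathbf n-\mathbf m),
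\end{equation}
where the first sum may be restricted to any set of outcomes.

To prove this we note that Eqs.~\eqref{choi} and \eqref{H} remain valid in the Fock basis. We expand $\Psi=|\psi_\phi\rangle\langle\psi_\phi|=\sum_{\mathbf l}e^{i\mathbf l\cdot\phi}V_{\mathbf l}$, where $V_{\mathbf l}=\sum_{\mathbf n-\mathbf m=\mathbf l}\sqrt{P(\mathbf n)P(\mathbf m)}\,|\mathbf n\rangle\langle\mathbf m|$ and all series converge absolutely. Then
\[
\E\ip{\rho_\phi}{\rho_\phi}_\sigma=\E\ip{N}{\Psi N\Psi}_\sigma=\sum_{\mathbf l}T_{\mathbf l},\qquad T_{\mathbf l}=\ip{N}{V_{\mathbf l}NV_{\mathbf l}^\dagger}_\sigma .
\]
Since $V_{\mathbf l}^\dagger=V_{-\mathbf l}$ we have $T_{\mathbf l}=T_{-\mathbf l}$, so the sum equals $\sum_{\mathbf l}c_k(\mathbf l)T_{\mathbf l}$. Equation \eqref{choi} with (ii) and (i) gives
\[
T_{\mathbf l}\leq\ip{N}{V_{\mathbf l}V_{\mathbf l}^\dagger\otimes\sigma}_\sigma=\sum_{\mathbf n-\mathbf m=\mathbf l}P(\mathbf n)P(\mathbf m)Y_k(\mathbf n),
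\]
and hence $\E\ip{\rho_\phi}{\rho_\phi}_\sigma\leq Q_k$. Applying Eq.~\eqref{klein} with $\omega=\tau\sigma$ for a number $\tau>0$, we get
\[
\E\,D(\rho_\phi\|\sigma)\leq p_k\ln\tau+Q_k/\tau-p_k ,
\]
and the choice $\tau=Q_k/p_k$ proves Eq.~\eqref{wcs}. If $\tau$ is fixed before the run the bound is affine, as Eq.~\eqref{eat} requires. Using $L$ equally spaced phases alters the averages in this bound only through Fock components with at least $L/2$ photons in some path, an effect that vanishes for large $L$.

For weak pulses the $Q_k$ can be bounded without any decoy intensities. Let $k$ be the outcome in which only detector $k$ clicks, and choose $c_k(\mathbf l)=1-\sgn l_k$. Then $w_k=P_j+2P_{>j}$ with $j=n_k$, where $P_{>j}=\sum_{i>j}P_i$. This decreases with $j$, is at most $\nu$ for $j=1$, and is larger by $P_0+P_1\leq1$ for $j=0$. Therefore $Q_k\leq\nu p_k+b_k$, where $b_k$ is the probability of outcome $k$ in a test where Alice sends the generation pulse with path $k$ blocked. With $p=\sum_kp_k$ and $b=\sum_kb_k$ summed over the single-click outcomes, the log-sum inequality gives
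\begin{equation}\label{weak}
H\geq p\log\frac{1}{\nu+b/p}.
\end{equation}
In \textbf{[6]} $\nu=0.08$. For a linear detector at low count rates, $b/p\approx\varepsilon$ if the errors are due to crosstalk, and $b/p\approx2\varepsilon$ if they are due to dark counts. In both cases Eq.~\eqref{weak} gives more than 3.4 bits per detection. This exceeds one bit because the rounds in which the clicks occur are also private, as in on-off keyed generators \textbf{[23]}.

For the brighter pulses of \textbf{[7]} we keep all patterns $k\in\{0,1\}^3$ and choose
\[
c_k(\mathbf l)=1-\sgn\Big[\sum_x(2k_x-1)\sgn l_x\Big].
\]
The log-sum inequality turns Eq.~\eqref{wcs} into $H\geq-\log Q$ with $Q=\sum_kQ_k$, which can be estimated with decoy states \textbf{[24]}. Indeed, a test pulse with random phases and intensities $\lambda_x\nu$ measures $\sum_{\mathbf n}P(\mathbf n)Y_k(\mathbf n)\prod_x\lambda_x^{n_x}$ up to a known factor. Moreover $w_k$ is a polynomial in the $P_{n_x}$ and $P_{>n_x}$, which tend to zero with growing $n_x$, so it is a continuous function of the variables $2^{-n_x}$. By the Stone--Weierstrass theorem it can be approximated uniformly from above by polynomials in these variables. Finitely many intensities thus bound $Q$ from above to any desired accuracy.

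To predict the value that these tests would return, we model the detectors of \textbf{[7]} as threshold detectors with the reported efficiencies $\eta_x=0.862$, $0.900$ and $0.751$, at the reported $\mu=1.22$. Let $\mathbf n$ and $\mathbf m$ be independent with distribution $P$, let $K$ be the response to $\mathbf n$, and put $W_x=(2K_x-1)\sgn(n_x-m_x)$. Then $Q=\Pr[\sum_xW_x=0]+2\Pr[\sum_xW_x<0]$. Without crosstalk the $W_x$ are independent. They vanish with probability $z=\sum_jP_j^2=0.5198$, and equal $-1$ with probabilities
\[
v_x=\sum_jP_j\big[P_{>j}+(1-\eta_x)^j(P_{<j}-P_{>j})\big]=0.0411,\ 0.0345,\ 0.0615 .
\]
Adding up the sign patterns gives
\begin{equation}
Q=z^3+2z\sum_xv_x+2(1-z)\sum_{x<y}v_xv_y-4v_0v_1v_2=0.2884 .
\end{equation}
We now let every photon be misrouted with probability 1.4\%, the largest test error reported in \textbf{[7]}. As $0\leq c_k\leq2$, this raises $Q$ by at most $2\times0.014\mu<0.0342$, while the reported dark counts add less than $10^{-4}$. Thus $Q<0.323$ and $H\geq1.63$ bits per round. An analysis based on the guessing probability cannot reach this value at the same intensity, since always guessing that no detector clicks limits it to about 1.47 bits.

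The results are collected in Table 1. Our entries are asymptotic rates for the modified protocol, evaluated with published or illustrative parameters, whereas the reported values come from experiments. They do not certify the sequences recorded in \textbf{[6, 7]}, where the phases were not randomized and the mode of operation was chosen per block.

\begin{table}[ht]
\centering\small
\begin{tabular}{l c c c l}
\toprule
 & & \multicolumn{2}{c}{\textbf{Fixed state, at most}} & \\
\textbf{Configuration} & \textbf{Reported} & $-\log P$ & $H$ & \textbf{This work}\\
\midrule
$d=2$, single photons, $\varepsilon=0.57\%$ & 0.628 \textbf{[6]} & 0.798 & 0.9837 & 0.9886 (optimal)\\
$d=16$, single photons, $\varepsilon=5\%$ & -- & 2.24 & 3.777 & 3.787 (optimal)\\
$d=2$, coherent states, $\mu=0.16$ & 0.6052 \textbf{[6]} & -- & -- & $\geq3.4$\\
$d=3$, coherent states, $\mu=1.22$ & 1.22 \textbf{[7]} & -- & -- & $\geq1.63$\\
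\bottomrule
\end{tabular}
\caption{Private bits per detection (first three rows) and per round (last row). The fixed-state columns are the upper bounds derived from Eq.~\eqref{curran} for a lossless, fully characterized detector.}
\end{table}

\section{Conclusion}

We have shown that an untrusted $d$-mode detector with uniform loss and crosstalk can deliver exactly $[p_c-p_e/(d-1)]\log d$ private bits per photon sent, for $d=2$ and for all $d\geq5$. The rate holds against quantum side information and detector memory, without fair sampling, and is reached by choosing the phases of the generation state at random for each pulse. For three and four modes we have not closed the gap of at most $0.51p_e$ bits between the bounds, although there too the lower bound exceeds the fixed-state limit for a lossless detector at small error rates. The bounds for weak coherent states improve on the values certified for existing fiber generators, but we do not claim that they are optimal.

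The protocol needs only fast amplitude and phase modulation, which all-fiber spatial state generators already offer. Because crosstalk enters linearly, the randomness continues to grow with the number of modes, which gives a reason to build these generators with larger photonic lanterns and multi-core fibers.

\section*{References}
{\small
\begin{enumerate}
\renewcommand{\labelenumi}{[\theenumi]}
\setlength{\itemsep}{0pt}
\item M. Herrero-Collantes and J. C. Garcia-Escartin, Rev. Mod. Phys. \textbf{89}, 015004 (2017).
\item A. Chaturvedi and M. Banik, EPL \textbf{112}, 30003 (2015).
\item Z. Cao, H. Zhou, and X. Ma, New J. Phys. \textbf{17}, 125011 (2015).
\item I. \v{S}upi\'c, P. Skrzypczyk, and D. Cavalcanti, Phys. Rev. A \textbf{95}, 042340 (2017).
\item J. Cari\~ne \textit{et al.}, Optica \textbf{7}, 542 (2020).
\item A. Alarc\'on, J. Argillander, D. Spegel-Lexne, and G. B. Xavier, ``Dynamic generation of photonic spatial quantum states with an all-fiber platform,'' arXiv:2303.09593 (2023).
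\item J. Argillander \textit{et al.}, ``High-dimensional detection-loophole-free measurement-device-independent quantum random number generator,'' arXiv:2510.06317 (2025).
\item F. Curran, M. Moradi, G. Senno, M. Stobinska, and A. Ac\'in, ``Maximal intrinsic randomness of noisy quantum measurements,'' arXiv:2506.22294 (2025).
\item F. Dupuis, O. Fawzi, and R. Renner, ``Entropy accumulation,'' Commun. Math. Phys. \textbf{379}, 867 (2020).
\item C. Wang \textit{et al.}, ``Provably-secure quantum randomness expansion with uncharacterised homodyne detection,'' arXiv:2206.03660 (2022).
\item C. Roch i Carceller \textit{et al.}, Phys. Rev. A \textbf{112}, 022430 (2025).
\item T. A. Hahn, E. Gerchkovitz, E. Yehuda, and R. Arnon, ``Certified randomness generation against quantum adversaries via energy constraints,'' arXiv:2610.05766 (2026).
\item J.-D. Bancal, L. Sheridan, and V. Scarani, New J. Phys. \textbf{16}, 033011 (2014).
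\item R. Bhavsar, H. Tebyanian, and R. Colbeck, ``Higher rates for semi-device-independent randomness expansion by recycling input randomness,'' arXiv:2604.06457 (2026).
\item G. Senno, T. Strohm, and A. Ac\'in, Phys. Rev. Lett. \textbf{131}, 130202 (2023).
\item D. Petz and G. Toth, Lett. Math. Phys. \textbf{27}, 205 (1993).
\item L. Gao and C. Rouz\'e, Arch. Ration. Mech. Anal. \textbf{245}, 183 (2022).
\item P. E. Frenkel, ``Integral formula for quantum relative entropy implies data processing inequality,'' Quantum \textbf{7}, 1102 (2023).
\item G. Ko{\ss}mann and R. Schwonnek, ``Reliable entropy estimation from observed statistics for device-independent quantum cryptography,'' arXiv:2411.04858 (2024).
\item F. Tops{\o}e, J. Inequal. Pure Appl. Math. \textbf{2}, Article 25 (2001).
\item B. M. Terhal and K. G. H. Vollbrecht, Phys. Rev. Lett. \textbf{85}, 2625 (2000).
\item M. Tomamichel, C. Schaffner, A. Smith, and R. Renner, IEEE Trans. Inf. Theory \textbf{57}, 5524 (2011).
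\item D. Rusca \textit{et al.}, Phys. Rev. A \textbf{100}, 062338 (2019).
\item W.-Y. Hwang, Phys. Rev. Lett. \textbf{91}, 057901 (2003).
\end{enumerate}}

\end{document}
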